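\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\trace}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}

\title{Near-optimal balancing of stochastic systems with non-zero initial states and controlled diffusion using only Lyapunov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that balanced truncation of linear stochastic systems with a guaranteed $L^2$-error does not require a solver for linear matrix inequalities. The a-priori bound of this method relies on a type II Gramian. This is one of many solutions of such an inequality, and finding a good one has been the main obstacle in high dimensions. We construct a type II Gramian from $O(\log^6\kappa)$ generalized Lyapunov equations with one fixed operator and its adjoint, together with dense matrix operations. Here, $\kappa$ bounds the dimensions, the coefficients, the inverse stability margin and the inverse tolerance. The computed Gramian is near-optimal for all reduced orders at once. Up to the tolerance, its error bound at order $2r$ is at most $O(\log^8\kappa)$ times the best bound that any solution of the inequality gives at order $r$. Controlled diffusion and non-zero initial states are included, and mean square asymptotic stability is the only assumption.
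\end{abstract}

\section{Introduction}

Discretized stochastic partial differential equations and models with many assets lead to linear stochastic systems of high order $n$. These often have to be simulated for many controls and initial states. Balanced truncation \cite{moore} replaces such a system by a small one. Its appeal is an error bound, twice the sum of the truncated Hankel singular values (HSVs), which is known in advance and does not depend on the time horizon.

With multiplicative noise there are two versions of the method. Type I \cite{bennerdamm} takes both Gramians from generalized Lyapunov equations, for which efficient solvers have been developed \cite{bennerbreiten,damm08,jarlebring}. However, its $L^2$-error is not bounded by any fixed multiple of the sum of the truncated HSVs \cite{bdc}. Type II \cite{bdc,dammbenner} has the desired bound. Redmann \cite{redmann} extended it to controlled diffusion in order to treat non-zero initial states, following deterministic work such as \cite{bgm,schroeder}.

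The price of type II is that the reachability Gramian is defined by a linear matrix inequality. The corresponding equation can be unsolvable \cite{bdc}, the inequality has many solutions, and the HSVs depend on the one that is chosen. A scaled Lyapunov function is always a solution, but it ignores the directions in which the control acts. One therefore optimizes over the inequality by semidefinite programming. With $n(n+1)/2$ unknowns, a dense Newton step takes of the order of $n^6$ operations. Benner, Damm and Rodriguez Cruz \cite{bdc} ask for an alternative, and \cite[Remark 3.4]{redmann} identifies the missing solver as the bottleneck of that work. Fast methods for related problems do not apply directly. The interior point methods in \cite{vandenberghe} use the structure of the deterministic inequality. The solvers for positive semidefinite programs in \cite{alo,jainyao} need an explicit list of constraints, whereas here every adapted control gives a constraint. We are not aware of a method that avoids semidefinite programming and guarantees HSVs close to the best possible ones.\smallskip

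We provide such a method. It solves polylogarithmically many Lyapunov equations of the kind used for type I and returns Gramians $P$ and $Q$ with
\[
\sum_{k>2r}\sigma_k(P,Q)\le O(\log^8\kappa)\sum_{k>r}\ \inf_{P',Q'}\sigma_k(P',Q')+\varepsilon\qquad\text{for all } r\ge0.
\]
The infimum runs over all admissible Gramians, separately for each $k$, and $\kappa$ is the size parameter defined in Section \ref{sec_setting}. Hence, the whole solution set of the inequality can be searched, up to logarithmic factors, at the cost of type I balancing. The result is a complexity statement in exact arithmetic. Its constants are large, and we do not claim that the algorithm is competitive in its present form.\smallskip

The proof has three ingredients. The first is a bound for the number of positive eigenvalues of the solution of a Lyapunov equation. It compares the iterates with unknown optimal Gramians, and its proof is in the spirit of the noncommutative maximal ergodic lemma \cite{yeadon}. The second replaces the infinitely many constraints by the norm of an operator of finite rank. This uses a dyadic decomposition, as in the logarithmic bound for triangular truncation \cite{kwapien}. The norm is then reduced by an averaging argument that goes back to Blackwell \cite{blackwell}. The third is a reweighting loop, which resembles the iteration for Lewis weights in \cite{cohenpeng}.

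Section \ref{sec_setting} states the problem. Section \ref{sec_tools} contains the estimates on gains and eigenvalues, and Section \ref{sec_alg} the algorithm for a normalized system. Section \ref{sec_main} removes the normalization and gives the error bound for the reduced system.

\section{Setting, notation and goal}\label{sec_setting}

Let $w_1,\dots,w_q$ be independent standard Wiener processes with respect to a filtration satisfying the usual conditions. Correlated noise is reduced to this case by taking linear combinations of the diffusion coefficients. We consider
\begin{equation}\label{system}
\begin{aligned}
dx(t)&=[Ax(t)+Bu(t)]dt+\sum_{i=1}^q[N_ix(t)+M_iu(t)]dw_i(t),\quad x(0)=X_0v,\\
y(t)&=Cx(t)+Du(t),
\end{aligned}
\end{equation}
with $x(t)\in\R^n$, $u(t)\in\R^m$ and $v\in\R^d$. Controls are adapted and satisfy $\|u\|_{L^2}^2:=\E\int_0^\infty\|u(t)\|_2^2dt<\infty$. We write $L^2_T$ when the integral is taken over $[0,T]$. For matrices and operators, $\|\cdot\|$ is the operator norm, $\le$ is the order of symmetric matrices, and $\lambda_k(\cdot)$ is the $k$th largest eigenvalue. We set
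\[
L(X)=A^\top X+XA+\sum_{i=1}^qN_i^\top XN_i,\quad
S(X)=XB+\sum_{i=1}^qN_i^\top XM_i,\quad
R(X)=\sum_{i=1}^qM_i^\top XM_i.
\]
The adjoint of $L$ is $L^*(X)=AX+XA^\top+\sum_iN_iXN_i^\top$.

We assume that \eqref{system} is mean square asymptotically stable. Then $L$ is invertible on $\R^{n\times n}$, and
\[
\Psi:=-L^{-1},\qquad \Psi^*:=-(L^*)^{-1}
\]
preserve positive (semi)definiteness. Moreover, $x\in L^2$ and $\E\|x(t)\|_2^2\to0$ for every $u\in L^2$; see \cite{damm04}. Testing the equation with an eigenvector for the smallest eigenvalue gives
\begin{equation}\label{psi_lower}
\Psi(I)\ge(2\|A\|)^{-1}I,\qquad\Psi^*(I)\ge(2\|A\|)^{-1}I.
\end{equation}
A \emph{Lyapunov solve} is one evaluation of $\Psi$ or $\Psi^*$ at a square, not necessarily symmetric, matrix.

\subsection{Gramians and the benchmark}

\begin{defn}\label{def_gram}
A reachability Gramian for \eqref{system} is a matrix $P>0$ such that $Y=P^{-1}$ satisfies
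\begin{equation}\label{lmi}
\begin{bmatrix}L(Y)&S(Y)\\S(Y)^\top&R(Y)-I\end{bmatrix}\le0,\qquad X_0^\top YX_0\le I.
\end{equation}
An observability Gramian is a matrix $Q\ge0$ with $L(Q)+C^\top C\le0$. The HSVs of the pair are $\sigma_k(P,Q)=\sqrt{\lambda_k(PQ)}$, and $s_k$ is the infimum of $\sigma_k(P,Q)$ over all such pairs.
\end{defn}

For $X_0=0$, this is the matrix inequality of \cite[Remark 3.4]{redmann} with the parameter $\gamma$ used there set to one. Other values of $\gamma$ only rescale $P$. If also $M_i=0$, it is the type II inequality of \cite{bdc}. No choice of Gramians yields a smaller error bound at order $r$ than $2\sum_{k>r}s_k$. Our goal is to come close to this number for all $r$ with one pair $(P,Q)$.

Given a tolerance $\varepsilon>0$, let $\kappa\ge2$ be a known upper bound for
\begin{equation}\label{size}
n+m+d,\quad\|A\|,\quad\|B\|,\quad\|X_0\|,\quad\Big\|\sum_iN_i^\top N_i\Big\|,\quad\Big\|\sum_iM_i^\top M_i\Big\|,\quad\|\Psi(I)\|,
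\end{equation}
and also for $\|C\|$ and $1/\varepsilon$. The number $\|\Psi(I)\|$ is an inverse stability margin. All constants in $O(\cdot)$ are absolute and can be read off from the proofs.

The solutions of \eqref{lmi} form a convex set. If $0<Y\le\kappa^{O(1)}I$ and $L(Y)\le-\kappa^{-O(1)}I$, then
\begin{equation}\label{trivial}
cY\text{ solves \eqref{lmi} for some }c=\kappa^{-O(1)},
\end{equation}
because $S(cY)$ enters the Schur complement quadratically; compare \cite[Proposition 3.2]{redmann}.

\subsection{Normalization}

In Sections \ref{sec_tools} and \ref{sec_alg}, we use the bounds \eqref{size} and assume in addition that
\begin{equation}\label{normal}
L(I)\le-\kappa^{-1}I,\qquad X_0X_0^\top\ge\kappa^{-1}I.
\end{equation}
The identity plays the role of $Q$, so that the HSVs belonging to $Y=P^{-1}$ are the eigenvalues of $Y^{-1/2}$. The task is then to find a solution $Y$ of \eqref{lmi} with few small eigenvalues. Section \ref{sec_main} shows that \eqref{normal} can be achieved by a small perturbation and a change of coordinates.

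\section{Gains and dominant subspaces}\label{sec_tools}

\subsection{Two gains}

Let $Gu\in L^2$ be the state of \eqref{system} for the control $u$ and the initial state zero. Let $\mathcal O\xi\in L^2$ be the state for $u\equiv0$ and $x(0)=\xi\in\R^n$. Matrices act pointwise on processes, and adjoints refer to the spaces of adapted processes. We write $\Cov(x)=\E\int_0^\infty x(t)x(t)^\top dt$.

Let $Z$ be symmetric and $Y=\Psi(Z)$. We apply Ito's product rule to $a(t)^\top Yb(t)$, where each of $a$ and $b$ is either $Gu$ or $\mathcal O\xi$, and integrate over $[0,\infty)$. This gives
\begin{gather}
\mathcal O^*Z\mathcal O=Y,\qquad G^*Z\mathcal O=S(Y)^\top\mathcal O,\label{ito1}\\
\langle Gu,ZGu\rangle_{L^2}=\langle u,R(Y)u\rangle_{L^2}+2\langle u,S(Y)^\top Gu\rangle_{L^2}.\label{ito2}
\end{gather}

\begin{defn}
Let $\mathcal M(Y)=\diag(R(Y),X_0^\top YX_0)$. For $Z,Y\ge0$, we define
\begin{align*}
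g(Z)&=\max\big\{\|Z^{1/2}G\|^2,\ \|\mathcal M(\Psi(Z))\|\big\},\\
h(Y)&=\max\Big\{\sup_{t\ge0,\ \|u\|_{L^2}\le1}\E\big[(Gu)(t)^\top Y(Gu)(t)\big],\ \|\mathcal M(Y)\|\Big\}.
\end{align*}
A symmetric matrix $W$ has energy at most $E$ if there is a $\Gamma\ge0$ with $W\le\Psi^*(\Gamma)$ and $\trace(Y\Gamma)\le E\,h(Y)$ for all $Y\ge0$.
\end{defn}

Both gains are monotone, positively homogeneous and subadditive. Energy bounds add under sums and scale under positive multiples. By Ito's rule, a solution $Y\ge 0$ of \eqref{lmi} satisfies $h(Y)\le1$. Hence, \eqref{trivial} and \eqref{normal} give
\begin{equation}\label{h_bounds}
h(I)\le\kappa^{O(1)},\qquad\|Y\|\le\kappa\,h(Y)\quad\text{for all }Y\ge0.
\end{equation}
For $Z\ge0$ and $Y=\Psi(Z)$, the identities \eqref{ito1} imply
\begin{equation}\label{square}
\Psi\big(S(Y)S(Y)^\top\big)=(G^*Z\mathcal O)^*(G^*Z\mathcal O)\le g(Z)\,Y.
\end{equation}
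The algorithm never evaluates $g$ or $h$. It only maintains upper bounds for them. The next proposition shows that the two gains differ by at most a logarithmic factor.

\begin{prop}\label{prop_dyadic}
There is an integer $J=O(\log\kappa)$ such that $\Cov(Gu)$ has energy at most $J^2$ whenever $\|u\|_{L^2}\le1$. Moreover,
\begin{equation}\label{gains}
h(\Psi(Z))\le g(Z)\le J^2h(\Psi(Z))\qquad\text{for all }Z\ge0.
\end{equation}
\end{prop}

\begin{proof}
For $\alpha\ge0$, let $x^\alpha$ be the state for the control $u$, the initial state zero and the drift matrix $A-\alpha I$. Then $e^{\alpha t}x^\alpha(t)$ is the original state for the control $e^{\alpha s}u(s)$. By causality,
\[
\E[x^\alpha(t)^\top Yx^\alpha(t)]\le h(Y)\int_0^te^{-2\alpha(t-s)}\E\|u(s)\|_2^2\,ds\qquad\text{for }Y\ge0.
\]
Integrating in $t$, we obtain
\begin{equation}\label{damped}
2\alpha\trace(Y\Cov(x^\alpha))\le h(Y).
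\end{equation}
For $\alpha>0$, the difference $z=x^\alpha-x^{2\alpha}$ solves $dz=[(A-\alpha I)z+\alpha x^{2\alpha}]dt+\sum_iN_iz\,dw_i$ with $z(0)=0$. For $Z\ge0$ and $Y=\Psi(Z)$, Ito's rule yields
\[
\trace(Z\Cov(z))=2\alpha\,\E\int_0^\infty\big(z^\top Yx^{2\alpha}-z^\top Yz\big)dt\le\frac\alpha2\trace(Y\Cov(x^{2\alpha})).
\]
Since $Z$ is arbitrary, $\Cov(z)\le\Psi^*(\frac\alpha2\Cov(x^{2\alpha}))$. By \eqref{damped}, $\Cov(z)$ has energy at most $1$.

Next, $z=x^0-x^\alpha$ solves $dz=[Az+\alpha x^\alpha]dt+\sum_iN_iz\,dw_i$. Ito's rule for $\|z\|_2^2$ and \eqref{normal} give $\|z\|_{L^2}\le2\kappa\alpha\|x^\alpha\|_{L^2}$. With \eqref{damped}, we find
\[
\|x^0-x^\alpha\|_{L^2}^2\le2\kappa^2\alpha\,h(I),\qquad\|x^{1/\alpha}\|_{L^2}^2\le\alpha\,h(I)/2.
\]
By \eqref{h_bounds}, both numbers are at most $\omega:=1/(2\kappa^3)$ for $\alpha=2^{-j}$ and some $j=O(\log\kappa)$. The covariances of these two processes are then at most $\omega I\le\Psi^*(2\kappa\omega I)$, see \eqref{psi_lower}. They have energy at most $1$, because $\trace(Y)\le\kappa^2h(Y)$.

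Telescoping over $\alpha=2^{-j},\dots,2^j$ writes $Gu=x^0$ as a sum of $J=2j+2$ processes $z_i$, each with a covariance of energy at most $1$. The first claim follows from $\Cov(\sum_iz_i)\le J\sum_i\Cov(z_i)$. It implies the upper bound in \eqref{gains}, since $\|Z^{1/2}Gu\|_{L^2}^2=\trace(Z\Cov(Gu))$.

For the lower bound, switch off $u$ after time $t$. Then $\E[x(t)^\top\Psi(Z)x(t)]=\E\int_t^\infty x^\top Zx\,ds\le g(Z)$ for $x=Gu$.
\end{proof}

In particular, $g(I)\le\kappa^{O(1)}$. We fix $c_0=\kappa^{-O(1)}$ with $g(c_0I)\le1/2$ and put $s_{\max}=(2\kappa/c_0)^{1/2}$. Proposition \ref{prop_dyadic} remains true for larger $J$. From now on, $J=O(\log\kappa)$ is chosen so large that also
\begin{equation}\label{J}
J\ge1+\log_2\kappa,\qquad s_{\max}\le2^{J-1}\kappa^{-1/2}.
\end{equation}

\subsection{Counting eigenvalues}

A Lyapunov solve can spread one direction of the right-hand side over the whole space. Nevertheless, the number of positive eigenvalues of the solution is controlled by a trace.

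\begin{prop}\label{prop_count}
Let $H_1,H_2\ge0$ and $V>0$. Suppose that at most $\rho$ eigenvalues of $VH_2$ are less than $1$.
\begin{enumerate}
\item[(a)] If $L(V)\le0$, then $\Psi^*(H_1-H_2)$ has at most $\rho+\trace(VH_1)$ positive eigenvalues.
\item[(b)] If $L^*(V)\le0$, then the same bound holds for $\Psi(H_1-H_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), we may assume that $V=I$ after the change of coordinates $x\mapsto V^{1/2}x$. Let $X=\Psi^*(H_1-H_2)$, let $\Pi$ be the spectral projection belonging to its $j$ positive eigenvalues, and let $X_+=\Pi X$. Since $X\le X_+$ and $X_+\ge0$,
\begin{align*}
\trace(\Pi(H_2-H_1))=\trace(\Pi L^*(X))&=2\trace(AX_+)+\sum_i\trace(\Pi N_iXN_i^\top)\\
&\le2\trace(AX_+)+\sum_i\trace(N_iX_+N_i^\top)=\trace(L(I)X_+)\le0.
\end{align*}
The number $\trace(\Pi H_2)$ is at least the sum of the $j$ smallest eigenvalues of $H_2$. Therefore, $j-\rho\le\trace(\Pi H_2)\le\trace(H_1)$. Part (b) is part (a) for $A^\top$ and $N_i^\top$.
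\end{proof}

We compare the iterates of the algorithm with the convex set
\[
\mathcal V=\{V>0:\ L(V)\le0,\ h(V)\le1\},\qquad\hat s_k=\inf_{V\in\mathcal V}\lambda_k(V^{-1/2}).
\]
This set contains the inverse of every reachability Gramian. By \eqref{h_bounds}, we have $\hat s_k\ge\kappa^{-1/2}$.

\section{Computation of the Gramian}\label{sec_alg}

We work with the right-hand side $Z$ instead of $Y=\Psi(Z)$. Subsection \ref{sec_inner} turns a weight $\Xi$ into a matrix $Z$ of moderate gain. Subsection \ref{sec_outer} adapts the weight. Subsection \ref{sec_square} converts the result into a solution of \eqref{lmi}.

\subsection{Reducing the gain in few directions}\label{sec_inner}

Fix a matrix $\Xi\ge\kappa^{-O(1)}I$ and put $W_0=\Psi^*(\Xi)$. Let $\rho=\rho(\Xi)$ be the minimum, over $V\in\mathcal V$, of the number of eigenvalues of $V\Xi$ that are less than $1$. The algorithm does not know $\rho$. Proposition \ref{prop_count}(a), applied with a minimizing $V$ and $H_2=\Xi$, shows the following:
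\begin{equation}\label{few}
\text{if $W$ has energy at most $E$, then $W-W_0$ has at most $\rho+E$ positive eigenvalues.}
\end{equation}
We start from $Z=W_0^{-1}$ and lower its gain by adding covariances to $Z^{-1}$. By \eqref{few}, this affects essentially $\rho$ directions as long as the added energy is small. We put $g_0=2^{16}J^5$.

\begin{lem}\label{lem_phase}
Let $0<\bar Z\le W_0^{-1}$ and $\bar g\ge\max\{g(\bar Z),g_0\}$ be given. With $O(J^3)$ Lyapunov solves, one can compute a matrix $0<Z\le\bar Z$ such that $g(Z)\le\bar g/2$ and $Z^{-1}-\bar Z^{-1}$ has energy at most $2^{13}J^4\rho/\bar g$.
\end{lem}

\begin{proof}
Let $\bar Y=\Psi(\bar Z)$. For symmetric $Z$, we define the operator
\[
K(Z)=\diag\Big(\bar g^{-1/2}G^*Z\mathcal O\bar Y^{-1/2},\ \bar g^{-1}\mathcal M(\Psi(Z))\Big).
\]
It is linear in $Z$, and its rank is at most $n+m+d\le\kappa$. We denote the Schatten norm with exponent $J$ by $\|\cdot\|_{(J)}$. If $0\le Z\le\bar Z$, then \eqref{ito1} gives $\|Z^{1/2}\mathcal O\bar Y^{-1/2}\|\le1$. Hence, $\|K(Z)\|\le1$ and $\|K(Z)\|_{(J)}\le\kappa^{1/J}\le2$.

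\emph{Step 1: if $Z\ge0$ and $\|K(Z)\|\le1/(8J)$, then $g(Z)\le\bar g/2$.}
Let $Y=\Psi(Z)$ and $S=S(Y)$. The second block gives $\|\mathcal M(Y)\|\le\bar g/8$. By the identity in \eqref{square}, the first block gives $\Psi(SS^\top)\le\bar g\,\bar Y/(64J^2)$. Using \eqref{gains} twice, we obtain
\[
\|S^\top G\|^2\le J^2h(\Psi(SS^\top))\le\bar g\,h(\bar Y)/64\le\bar g^2/64.
\]
Now \eqref{ito2} yields $\|Z^{1/2}G\|^2\le\bar g/8+\bar g/4$, which proves the claim.

\emph{Step 2: the iteration.}
Put $\beta=1/(16J)$ and $b=\beta^2/8=2^{-11}J^{-2}$. We construct matrices $0<Z_j\le\bar Z$, starting with $Z_1=\bar Z$. Suppose that $K_j=K(Z_1+\dots+Z_j)$ is known. It is non-zero by \eqref{normal}. Let $a_l>0$ be the singular values of its first block, with right singular vectors $\xi_l\in\R^n$ and left singular vectors $u_l\in L^2$. Let $H\ge0$ be its second block. We set
\[
\omega_l=\big(a_l/\|K_j\|_{(J)}\big)^{J-1},\qquad\Omega=\big(H/\|K_j\|_{(J)}\big)^{J-1},\qquad
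W_j=\sum_l\omega_l\Cov(Gu_l)+\Psi^*(\mathcal M^*(\Omega)),
\]
where $\mathcal M^*$ is the adjoint of $\mathcal M$. H\"older's inequality gives $\sum_l\omega_l+\trace(\Omega)\le\kappa^{1/J}\le2$. By Proposition \ref{prop_dyadic} and $\trace(Y\mathcal M^*(\Omega))\le h(Y)\trace(\Omega)$, the matrix $W_j\ge0$ has energy at most $2J^2$. The next iterate is
\[
Z_{j+1}=(\bar Z^{-1}+\theta_jW_j)^{-1},\qquad\theta_j=\frac{2k}{b\bar g},
\]
where $k\in\{0,\dots,n\}$ is the smallest integer for which $\trace(Z_{j+1}W_j)\le b\bar g$.

We show that $k=\rho$ has this property. Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be the eigenvalues of $\bar ZW_j$, so that
\[
\trace(Z_{j+1}W_j)=\sum_i\frac{\lambda_i}{1+\theta_j\lambda_i}.
\]
We apply \eqref{few} to $W_j/s$ and use $W_0\le\bar Z^{-1}$. It follows that at most $\rho+2J^2/s$ of the $\lambda_i$ exceed $s$, for every $s>0$. Thus, $\lambda_{\rho+i}\le2J^2/i$ for $i\ge1$. For $k=\rho$, the first $\rho$ terms of the sum contribute at most $b\bar g/2$. The others contribute at most $2J^2(1+\ln n)\le2J^3\le b\bar g/2$. Consequently,
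\begin{equation}\label{theta}
\theta_j\le2\rho/(b\bar g).
\end{equation}

\emph{Step 3: convergence.}
The derivative of $\|\cdot\|_{(J)}$ at $K_j$ in the direction $K(Z_{j+1})$ equals
\[
\bar g^{-1/2}\sum_l\omega_l\big\langle Z_{j+1}^{1/2}Gu_l,\ Z_{j+1}^{1/2}\mathcal O\bar Y^{-1/2}\xi_l\big\rangle_{L^2}+\bar g^{-1}\trace\big(Z_{j+1}\Psi^*(\mathcal M^*(\Omega))\big).
\]
By the Cauchy--Schwarz inequality and $\trace(Z_{j+1}W_j)\le b\bar g$, it is at most $\sqrt{2b}+b\le\beta$. Lemma \ref{lem_smooth} therefore gives
\[
\|K_{j+1}\|_{(J)}^2\le\|K_j\|_{(J)}^2+2\beta\|K_j\|_{(J)}+4J\le\big(\|K_j\|_{(J)}+\beta\big)^2+4J.
\]
By induction, $\|K_j\|_{(J)}\le\beta j+2\sqrt{Jj}$. We stop at $j_*=2^{10}J^3$ and return the average $Z=j_*^{-1}\sum_{j\le j_*}Z_j$. Then $\|K(Z)\|\le\beta+2\sqrt{J/j_*}=1/(8J)$, so that Step 1 applies. Since inversion is operator convex,
\[
Z^{-1}-\bar Z^{-1}\le j_*^{-1}\sum_{j<j_*}\theta_jW_j.
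\]
By \eqref{theta}, the right-hand side has energy at most $4J^2\rho/(b\bar g)=2^{13}J^4\rho/\bar g$.

\emph{Step 4: cost.}
Let $S=S(\Psi(Z_1+\dots+Z_j))$. By \eqref{square}, the pairs $(a_l^2,\xi_l)$ are the eigenpairs with positive eigenvalue of the $n\times n$ matrix $\bar g^{-1}\bar Y^{-1/2}\Psi(SS^\top)\bar Y^{-1/2}$. By \eqref{ito1}, we have $u_l=a_l^{-1}\bar g^{-1/2}S^\top\mathcal O\bar Y^{-1/2}\xi_l$. Lemma \ref{lem_cov} then gives $\sum_l\omega_l\Cov(Gu_l)$ by three Lyapunov solves, and the processes $u_l$ are never formed. Hence, each iteration needs $O(1)$ solves.
\end{proof}

Repeating this lemma gives a matrix of moderate gain for which $\Psi(Z)$ has few small eigenvalues.

\begin{prop}\label{prop_inner}
With $O(J^4)$ Lyapunov solves, one can compute a matrix $Z>0$ with $g(Z)\le g_0$ such that, for every $\tau>0$,
\[
\#\{k:\lambda_k(\Psi(Z))<\tau^{-2}\}\le\tfrac98\rho(\Xi)+2\tau^{-2}\trace(\Xi).
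\]
\end{prop}

\begin{proof}
By \eqref{psi_lower}, we have $W_0^{-1}\le\kappa^{O(1)}I$. Hence, $g(W_0^{-1})\le2^ig_0$ for a known $i=O(\log\kappa)$. Starting from $W_0^{-1}$, we apply Lemma \ref{lem_phase} with $\bar g=2^ig_0,\dots,4g_0,2g_0$. The result $Z$ satisfies $g(Z)\le g_0$. Summing the geometric series, we see that $Z^{-1}-W_0$ has energy at most $2^{13}J^4\rho/g_0\le\rho/8$.

By \eqref{few}, $Z^{-1}-2W_0$ has at most $\frac98\rho$ positive eigenvalues. Equivalently, at most $\frac98\rho$ eigenvalues of $2W_0Z$ are less than $1$. We now use Proposition \ref{prop_count}(b) with $V=2W_0$, $H_1=-\tau^{-2}L(I)$ and $H_2=Z$. Here, $\Psi(H_1-H_2)=\tau^{-2}I-\Psi(Z)$ and $\trace(VH_1)=2\tau^{-2}\trace(\Xi)$. This concludes the proof.
\end{proof}

\subsection{Adapting the weight}\label{sec_outer}

Proposition \ref{prop_inner} is useful if both $\rho(\Xi)$ and $\trace(\Xi)$ are small. We build such weights from the current singular values, and each round improves these values. We put
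\[
\mu=2^{10}J^3,\qquad\eta=16\mu J,\qquad\nu=\mu\eta=2^{24}J^7.
\]

\begin{prop}\label{prop_outer}
With $O(J^6)$ Lyapunov solves, one can compute a matrix $Z\ge c_0I$ with $g(Z)\le1$ such that the eigenvalues $\sigma_1\ge\dots\ge\sigma_n$ of $\Psi(Z)^{-1/2}$ satisfy
\[
\sum_{k>2r}\sigma_k\le\tfrac32\nu\sum_{k>r}\hat s_k\qquad\text{for all }r\ge0.
\]
\end{prop}

\begin{proof}
We start with $Z=c_0I$ and describe one round. Let $Z\ge c_0I$ with $g(Z)\le1$ be given, and put $Y=\Psi(Z)$ and $\Sigma=Y^{-1/2}$. Then $Y\in\mathcal V$. By \eqref{psi_lower} and \eqref{h_bounds}, the eigenvalues $\sigma_k$ of $\Sigma$ lie in $[\kappa^{-1/2},s_{\max}]$. For each $\tau$ in $\mathcal T=\{2^i\kappa^{-1/2}:0\le i<J\}$, we define
\[
\Xi_\tau=\frac\tau\eta\min(\tau,\Sigma)\ge\frac1{\eta\kappa}I,
\]
where the minimum is applied to the eigenvalues. Let $Z_\tau$ be the result of Proposition \ref{prop_inner} for $\Xi_\tau$. The next iterate is
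\[
Z^+=c_0I+\frac1{2Jg_0}\sum_{\tau\in\mathcal T}Z_\tau.
\]
It satisfies $g(Z^+)\le1$ by subadditivity, and the round takes $O(J^5)$ solves. Let $\sigma_k^+$ be the eigenvalues of $\Psi(Z^+)^{-1/2}$. We measure the progress by
\[
\Phi(s)=\sum_k\min(s,\sigma_k),\qquad\Phi^+(s)=\sum_k\min(s,\sigma_k^+),\qquad\hat\Phi(s)=\sum_k\min(s,\nu\hat s_k).
\]

We first show that
\begin{equation}\label{rho}
\rho(\Xi_\tau)\le r:=\#\{k:\hat s_k\ge\tau/\eta\}.
\end{equation}
This is clear for $r=n$. Otherwise, $\hat s_{r+1}<\tau/\eta$. So there is a $V'\in\mathcal V$ with $V'\ge\eta^2\tau^{-2}I$ as quadratic forms on a subspace of codimension $r$. The matrix $V=(Y+V')/2$ belongs to $\mathcal V$. On that subspace,
\[
V\ge\tfrac12\big(\Sigma^{-2}+\eta^2\tau^{-2}I\big)\ge\Xi_\tau^{-1},
\]
because $\frac12(\sigma^{-2}+\eta^2\tau^{-2})$ is at least both $\eta/\tau^2$ and $\eta/(\tau\sigma)$. This proves \eqref{rho}.

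Let $\mu\kappa^{-1/2}\le s\le s_{\max}$. By \eqref{J}, there is a $\tau\in\mathcal T$ with $s/\mu\le\tau\le2s/\mu$. We have $\Psi(Z^+)\ge\Psi(Z_\tau)/(2Jg_0)$ and $2Jg_0\tau^2\le s^2$. Hence, the number of $\sigma_k^+$ above $s$ is at most the number of eigenvalues of $\Psi(Z_\tau)$ below $\tau^{-2}$. Moreover, $\trace(\Xi_\tau)=\tau\Phi(\tau)/\eta\le\tau\Phi(s)/\eta$. Proposition \ref{prop_inner} and \eqref{rho} yield
\begin{equation}\label{count}
\#\{k:\sigma_k^+>s\}\le\tfrac98\#\{k:\nu\hat s_k\ge s\}+\frac{2\mu}{\eta s}\Phi(s).
\end{equation}
For all other $s>0$, \eqref{count} holds without its last term. Indeed, the count on the right equals $n$ if $s<\mu\kappa^{-1/2}$, and the count on the left is zero if $s>s_{\max}$. We integrate \eqref{count} from $0$ to $s$, using that $\Phi$ is increasing and that $\ln(s_{\max}\kappa^{1/2})\le J$. This gives
\[
\Phi^+(s)\le\tfrac98\hat\Phi(s)+\frac{2\mu J}\eta\Phi(s)=\tfrac98\hat\Phi(s)+\tfrac18\Phi(s)\qquad\text{for all }s>0.
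\]
At the start, $\Phi\le2^J\hat\Phi$ by \eqref{J}. After $J$ rounds, we therefore have $\Phi\le(\frac97+4^{-J})\hat\Phi\le\frac32\hat\Phi$.

For $0<2r<n$, we evaluate this at $s=\sigma_{2r}$ and obtain
\[
2r\sigma_{2r}+\sum_{k>2r}\sigma_k\le\tfrac32\Big(r\sigma_{2r}+\nu\sum_{k>r}\hat s_k\Big),
\]
which implies the claim. For $r=0$, we let $s\to\infty$. For $2r\ge n$, there is nothing to prove.
\end{proof}

\subsection{From small gain to the matrix inequality}\label{sec_square}

It remains to enforce \eqref{lmi} exactly. We add correction terms whose size is squared in each step, so that no Riccati equation has to be solved.

\begin{prop}\label{prop_square}
Let $Z\ge c_0I$ and $g(Z)\le1$. With $O(\log J)$ Lyapunov solves, one can compute a solution $Y$ of \eqref{lmi} with $Y\ge\Psi(Z)/(16J^2)$ and $R(Y)<I$.
\end{prop}

\begin{proof}
We define
\[
Z_0=\frac Z{16J^2},\qquad Y_j=\Psi(Z_j),\qquad Z_{j+1}=2^{j+2}S(Y_j)S(Y_j)^\top.
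\]
By \eqref{square} and \eqref{gains}, we have $Y_{j+1}\le2^{j+2}J^2h(Y_j)Y_j$. Hence, the numbers $a_j=2^{j+3}J^2h(Y_j)$ satisfy $a_{j+1}\le a_j^2$, and $a_0\le1/2$. It follows that $h(Y_j)\le2^{-2^j}2^{-j-3}$.

By \eqref{size} and \eqref{h_bounds}, we have $\|Z_j\|=\|L(Y_j)\|\le3\kappa^2h(Y_j)$. Since $Z_0\ge c_0I/(16J^2)$, there is an index $l=O(\log J)$ with $Z_{l+1}\le Z_0$. We set $Y=Y_0+\dots+Y_l$. Then $h(Y)\le1/2$, so that $R(Y)\le I/2$ and $X_0^\top YX_0\le I$. The Cauchy--Schwarz inequality with the weights $2^{-j-1}$ gives
\[
S(Y)(I-R(Y))^{-1}S(Y)^\top\le2\sum_{j=0}^l2^{j+1}S(Y_j)S(Y_j)^\top=\sum_{j=1}^{l+1}Z_j\le\sum_{j=0}^lZ_j=-L(Y).
\]
By the Schur complement criterion, $Y$ solves \eqref{lmi}.
\end{proof}

\section{Model reduction for general systems \eqref{system}}\label{sec_main}

We now drop the normalization \eqref{normal} and state the main result.

\begin{thm}\label{thm_main}
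Let \eqref{system} be mean square asymptotically stable, and let $\varepsilon$ and $\kappa$ be as in Section \ref{sec_setting}. There is a deterministic algorithm that computes Gramians $P,Q>0$ in the sense of Definition \ref{def_gram} with $R(P^{-1})<I$ and
\[
\sum_{k>2r}\sigma_k(P,Q)\le c\,(\log\kappa)^8\sum_{k>r}s_k+\varepsilon\qquad\text{for all }r\ge0,
\]
where $c$ is an absolute constant. Given $C^\top C$, it uses $O(\log^6\kappa)$ Lyapunov solves and $O((q+1)\log^6\kappa)$ sums, products, inversions and symmetric eigenvalue decompositions of matrices of order $O(n+m+d)$.
\end{thm}

\begin{proof}
Let $\delta=\kappa^{-a}$, where the absolute constant $a\ge1$ is chosen below. We put
\[
Q=\Psi(C^\top C+\delta I),\qquad\tilde X_0=\begin{bmatrix}X_0&\sqrt\delta\,Q^{-1/2}\end{bmatrix}.
\]
Then $Q$ is an observability Gramian with $\delta I/(2\kappa)\le Q\le\kappa^{O(1)}I$. We replace $X_0$ by $\tilde X_0$ and pass to the coordinates $Q^{1/2}x$, in which $Q$ becomes the identity. The new system satisfies \eqref{size} and \eqref{normal} with $\kappa^{O(a)}$ in place of $\kappa$. Its Lyapunov solves are those of the original system, up to a congruence.

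We apply Propositions \ref{prop_outer} and \ref{prop_square} and transform the result back. This gives a solution $Y>0$ of \eqref{lmi} for $\tilde X_0$, and hence for $X_0$. With $P=Y^{-1}$ and $J=O(a\log\kappa)$, we have
\begin{equation}\label{almost}
\sum_{k>2r}\sigma_k(P,Q)\le4J\cdot\tfrac32\nu\sum_{k>r}\hat s_k=O(J^8)\sum_{k>r}\hat s_k.
\end{equation}
In the original coordinates, $\hat s_k^{\,2}$ is the infimum of $\lambda_k(V^{-1}Q)$ over all $V>0$ with $L(V)\le0$ and $h(V)\le1$, where $h$ is formed with $\tilde X_0$. It remains to compare $\hat s_k$ with $s_k$.

Let $(P',Q')$ be any pair of Gramians of the original system and $\sigma'=\sigma_k(P',Q')$. By \eqref{trivial}, $c_1\Psi(I)$ solves the original inequality \eqref{lmi} for some $c_1=\kappa^{-O(1)}$. So does $Y'=\frac12(P'^{-1}+c_1\Psi(I))$. On a subspace of codimension $k-1$, we have $\Psi(C^\top C)\le Q'\le\sigma'^2P'^{-1}$, and therefore $Q\le2\max(\sigma'^2,\delta/c_1)Y'$. We set
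\[
V=\tfrac12\big(Y'^{-1}+\delta Q^{-1}\big)^{-1}.
\]
For $X>0$, the condition $L(X^{-1})\le0$ is equivalent to $AX+XA^\top+\sum_iXN_i^\top X^{-1}N_iX\le0$. By a Schur complement, this is a homogeneous linear matrix inequality in $X$, so it is preserved under sums. Hence, $L(V)\le0$. Further, $V\le Y'/2$ and $V\le Q/(2\delta)$, which gives $h(V)\le1$. Finally,
\[
\lambda_k(V^{-1}Q)=2\lambda_k(Y'^{-1}Q)+2\delta\le4\max(\sigma'^2,\delta/c_1)+2\delta.
\]
Taking the infimum, we obtain $\hat s_k\le2s_k+\kappa^{O(1)}\sqrt\delta$, with an exponent that does not depend on $a$. We insert this into \eqref{almost}. The additive term is $O((a\log\kappa)^8)\,\kappa^{O(1)-a/2}$, which is at most $1/\kappa\le\varepsilon$ if $a$ is large enough. The operation count follows from Section \ref{sec_alg}, since each Lyapunov solve there is accompanied by $O(q+1)$ matrix operations.
\end{proof}

For $X_0=0$, the Gramians of Theorem \ref{thm_main} can be used in both approaches of \cite{redmann}. The second condition in \eqref{lmi} also allows a direct treatment of the initial state. Let \eqref{system} be balanced, so that $P=Q=\Sigma=\diag(\sigma_1,\dots,\sigma_n)$; see \cite[Proposition 3.7]{redmann}. The reduced system of order $r$ keeps the leading $r\times r$ blocks of $A$ and $N_i$, the first $r$ rows of $B$, $M_i$ and $X_0$, the first $r$ columns of $C$, and $D$. We denote its output by $y_r$.

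\begin{thm}\label{thm_error}
For the Gramians of Theorem \ref{thm_main}, all $r\ge0$ with $2r\le n$, and all $T>0$, $u\in L^2$ and $v\in\R^d$, we have
\[
\|y-y_{2r}\|_{L^2_T}\le2\Big(c\,(\log\kappa)^8\sum_{k>r}s_k+\varepsilon\Big)\big(\|u\|_{L^2_T}^2+\|v\|_2^2\big)^{1/2}.
\]
\end{thm}

\begin{proof}
We follow the proof of \cite[Theorem 3.9]{redmann} and keep track of the initial values. First, we remove only the last state and write $\sigma=\sigma_n$. Let $\bar x$ be the reduced state extended by a zero, and let $x_\pm=x\pm\bar x$. With the last unit vector $e_n$, we put
\[
\phi=2(e_n^\top x)\,e_n^\top(A\bar x+Bu)+2\sum_ie_n^\top(N_ix+M_iu)\,e_n^\top(N_i\bar x+M_iu).
\]
Ito's rule and the two Gramian inequalities give
\[
\frac d{dt}\E[x_-^\top\Sigma x_-]\le\E\big[\sigma\phi-\|y-y_{n-1}\|_2^2\big],\qquad
\frac d{dt}\E[x_+^\top\Sigma^{-1}x_+]\le\E\big[4\|u\|_2^2-\phi/\sigma\big].
\]
In both estimates, a negative multiple of $\sum_i(e_n^\top(N_i\bar x+M_iu))^2$ has been dropped. At $t=0$,
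\[
x_-^\top\Sigma x_-+\sigma^2x_+^\top\Sigma^{-1}x_+\le4\sigma^2x(0)^\top\Sigma^{-1}x(0)\le4\sigma^2\|v\|_2^2.
\]
We add $\sigma^2$ times the second estimate to the first one and integrate. This yields $\|y-y_{n-1}\|_{L^2_T}^2\le4\sigma^2(\|u\|_{L^2_T}^2+\|v\|_2^2)$.

The truncated system satisfies the inequalities of Definition \ref{def_gram} with $\diag(\sigma_1,\dots,\sigma_{n-1})$. To see this, we evaluate the original inequalities at states with last entry zero and drop nonnegative terms. We can therefore repeat the step. The triangle inequality and Theorem \ref{thm_main} complete the proof.
\end{proof}

Theorem \ref{thm_error} gives an a-priori bound that is uniform in $T$ and covers the control and the initial state together. It competes with every solution of \eqref{lmi}, including solutions that are optimized for the particular order $r$. The Lyapunov equations can be treated by iterative methods as in \cite{damm08}, whose steps are dense operations on $n\times n$ matrices.

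\begin{remark}
Theorem \ref{thm_main} does not give an exact optimizer. It doubles the order and loses a factor $O(\log^8\kappa)$, and we have not tried to optimize the exponents or the constants. The iterates are dense, and the effect of inexact Lyapunov solves is not analyzed here. The returned pair can, however, be checked directly against Definition \ref{def_gram}, and this check alone certifies the bound $2\sum_{k>r}\sigma_k(P,Q)$. A version in low-rank arithmetic, or one with a constant factor, remains open.
\end{remark}

\appendix
\section{Supporting lemmas}

The first lemma is a consequence of the smoothness of Schatten norms.

\begin{lem}\label{lem_smooth}
Let $J\ge2$, and let $K\ne0$ and $K'$ be operators of finite rank between Hilbert spaces. If $\partial$ is the derivative of $\|\cdot\|_{(J)}$ at $K$ in the direction $K'$, then
\[
\|K+K'\|_{(J)}^2\le\|K\|_{(J)}^2+2\|K\|_{(J)}\,\partial+(J-1)\|K'\|_{(J)}^2.
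\]
\end{lem}

\begin{proof}
Ball, Carlen and Lieb \cite{bcl} proved that, for $J\ge2$,
\[
\tfrac12\big(\|X+X'\|_{(J)}^2+\|X-X'\|_{(J)}^2\big)\le\|X\|_{(J)}^2+(J-1)\|X'\|_{(J)}^2.
\]
Hence, $t\mapsto\|K+tK'\|_{(J)}^2-(J-1)t^2\|K'\|_{(J)}^2$ is concave. At $t=1$, it lies below its tangent at $t=0$.
\end{proof}

The second lemma provides the covariances needed in Lemma \ref{lem_phase}.

\begin{lem}\label{lem_cov}
Let $F\in\R^{m\times n}$ and $\Gamma=\sum_l\xi_l\xi_l^\top$ with $\xi_l\in\R^n$. Then $\sum_l\Cov(GF\mathcal O\xi_l)=U_3$, where
\[
U_1=\Psi^*(\Gamma),\quad U_2=\Psi^*\Big(BFU_1+\sum_iM_iFU_1N_i^\top\Big),\quad U_3=\Psi^*\Big(H+H^\top+\sum_iM_iFU_1F^\top M_i^\top\Big)
\]
and $H=BFU_2^\top+\sum_iM_iFU_2^\top N_i^\top$.
\end{lem}

\begin{proof}
By linearity in $\Gamma$, it suffices to consider one vector $\xi$. Let $\zeta=\mathcal O\xi$ and $x=GF\zeta$. We apply Ito's product rule to $\zeta\zeta^\top$, $x\zeta^\top$ and $xx^\top$, take expectations and integrate over $[0,\infty)$. The three integrals solve the equations that define $U_1$, $U_2$ and $U_3$, respectively.
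\end{proof}

\end{document}
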